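\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\bg}{\mathbb G}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cayley trees perturbed along an arbitrary base]
{harmonic analysis on Cayley Trees perturbed along an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the adjacency operator of a Cayley Tree to which self loops of weight $t$ are added on a set $S$ of vertices, the base. The hidden spectrum, the recurrence/transience character and the limit of the finite volume Perron Frobenius eigenvectors were determined by Fidaleo when the base is a ray or a regular subtree and the degree of the tree is not too large. For an arbitrary base, we find the critical coupling up to an absolute factor, and show that it is positive exactly when $-\Delta u\geq u^2+\eps\chi_S$ is solvable. Among subtrees of a given growth rate, the regular one gives the smallest norm. A normal subgroup produces hidden spectrum at every coupling if and only if the quotient has polynomial growth of degree at most {\it four}. We decide recurrence, for all degrees and couplings, for every base with finitely many orbits under its symmetry group. Finally, above the critical coupling and for a suitable root, we prove that the finite volume eigenvectors converge for every subgroup, finitely generated or not. Examples show that the last two results fail without their hypotheses.
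\end{abstract}

\maketitle

\section{introduction}

In the pure hopping approximation, an array of Josephson junctions on a network with adjacency operator $A$ has the one particle Hamiltonian $\|A\|-A$, see \cite{BCRSV,FGI}. Three properties govern the Bose Einstein condensation in this model. A density zero perturbation which raises the norm creates {\it hidden spectrum}, and this makes the critical density finite. The {\it recurrence/transience character} decides whether locally normal states can carry a condensate. The limit of the finite volume {\it Perron Frobenius eigenvectors} gives the profile of that condensate.

Let $A$ be the adjacency of the Cayley Tree $\bg^Q$ of degree $Q\geq3$, and put $p:=Q-1$, so that $\|A\|=2\sqrt p$. For a nonempty set $S$ of vertices, the {\it base}, we consider
$$
A_t:=A+t\chi_S\,,\qquad t>0\,.
$$
An integer $t$ counts the self loops added at each point of $S$. There is a critical coupling $t_c\geq0$ such that $\|A_t\|>\|A\|$ precisely for $t>t_c$. We speak of hidden spectrum in this range, without assuming that $S$ has density zero.

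The three properties were worked out by Fidaleo \cite{F} for $t=1$, when $S$ is a ray $\bn$ or a regular subtree $\bg^q$ and $Q$ does not exceed an explicit bound $Q(q)$. The physical consequences are drawn in \cite{F2}. In these examples the finite volume eigenvectors converge, and the perturbed tree has the character of its base: it is recurrent for $\bg^2\sim\bz$, and transient for $\bn$ and for $\bg^q$, $q>2$. The proofs rest on the radial harmonic analysis of the base. Our aim is to find what remains true for other bases, and for all $Q$ and $t$.

We begin with the hidden spectrum. Let $\mathcal G:=(Q-A)^{-1}$ be the Green operator of the Laplacian $\Delta=A-Q$. For {\it every} base we prove (Theorem \ref{test}) that
\begin{equation}\label{intro}
\frac1{t_c}\asymp\sqrt p\ \sup_x\frac{\mathcal G\big((\mathcal G\chi_S)^2\big)(x)}{\mathcal G\chi_S(x)}
\end{equation}
with absolute constants, together with an analogous estimate above the threshold. For an infinite subtree of growth rate $b$ we obtain $t_c\leq(\sqrt p-\sqrt b)^2/\sqrt p$ and a corresponding lower bound for the norm, both attained by the regular subtrees (Theorem \ref{sub}). Thus the hidden spectrum found in \cite{F} for $\bg^q$ persists for all subtrees growing at least as fast. When $S$ is a normal subgroup of the group whose Cayley graph is $\bg^Q$, we show that $t_c=0$ if and only if the quotient has polynomial growth of degree at most four. In this case we also estimate the width of the hidden zone (Theorem \ref{four}).

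The character is determined in Theorem \ref{rec}, for all $Q$ and $t$, whenever the symmetry group of $S$ has finitely many orbits on $S$. Below $t_c$ the operator is transient. From $t_c$ on, it is recurrent if $S$ accumulates at no end or at two ends, and transient if $S$ accumulates at infinitely many. With one end, the answer is given by an explicit series and can change with $t$. So the character is not a function of the base in general. We show that this happens even for connected bases.

The convergence of the finite volume eigenvectors is proved in Theorem \ref{pf} for every subgroup, with no assumption of finite generation, and for all $t>t_c$. This is the whole range in which these eigenvectors are normalizable. The root has to satisfy a branching condition, which is void for normal subgroups and cannot be dropped in general.

Some of the tools come from elsewhere. Formula \eqref{intro} is close to the testing theorem for the two weight Hardy inequality on trees \cite{ARS,AHMV}, and its link with a quadratic inequality follows the scheme of Kalton and Verbitsky \cite{KV}. We give a direct proof of a form which needs no root and passes to quotients. Optimal radial Hardy weights at the edge of the spectrum of $\bg^Q$ were found in \cite{BSV}. The entropy estimate in Theorem \ref{sub} is related to the bounds of \cite{H,R} for covering and unimodular trees. Four is also the critical dimension for the local time of a critical branching random walk on $\bz^d$ \cite{AHJ}. For subgroups, the transience in Theorem \ref{rec} is akin to Guivarc'h's theorem on nonamenable groups (cf. \cite{W}, Section 7). The Perron Frobenius analysis of finite systems of branch equations goes back to Lalley \cite{L}. Our systems are infinite in general.

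We do not obtain the exact value of $t_c$ for a general base, and we do not study finite volume approximations when $t\leq t_c$.

\section{preliminaries}

We write $\bg$ for $\bg^Q$ and for its vertex set, and $d$ for the distance. The symbol $\chi_S$ also denotes the projection onto $\ell^2(S)$, and $\partial S$ is the set of ends at which $S$ accumulates.

We use the following standard facts, see \cite{S}, Chapter 6, and \cite{W}. Let $H$ be a bounded, symmetric, irreducible, locally finite matrix with nonnegative entries. Then $\|H\|=\max\sigma(H)$. There is always a Perron Frobenius eigenvector, that is a positive function $v$ with $Hv=\|H\|v$. If $Hv\leq\la v$ for some positive $v$, then $\|H\|\leq\la$. The matrix is {\it transient} if $\sum_n\|H\|^{-n-1}H^n$ has finite entries, and {\it recurrent} otherwise. In the recurrent case, all positive solutions of $Hv\leq\|H\|v$ are proportional. If $h$ is any Perron Frobenius eigenvector of $A_t$, the Doob transform shows that $A_t$ has the same character as the electrical network on $\bg$ with conductances $h(x)h(y)$. A network is transient if and only if it carries a unit flow to infinity of finite energy.

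Put $a_0:=p^{-1/2}$ and, for $0<a\leq a_0$,
$$
\la(a):=a^{-1}+pa\,,\qquad T_a(x,y):=a^{d(x,y)}\,.
$$
The function $\la(a)$ decreases from $+\infty$ to $2\sqrt p$, and
\begin{equation}\label{res}
(\la(a)-A)^{-1}=\frac a{1-a^2}\,T_a\,.
\end{equation}
At $a=a_0$ this is understood as an increasing limit of matrix elements. Define
$$
K_a:=\frac a{1-a^2}\,\chi_ST_a\chi_S\,,\qquad\kappa(a):=\|K_a\|\,,\qquad t_c:=1/\kappa(a_0)\,.
$$
The function $\kappa$ is continuous and strictly increasing on $(0,a_0)$, with limits $0$ and $\kappa(a_0)\leq+\infty$. The secular equation of \cite{FGI,F} takes the following form.

\begin{Lemma}\label{sec}
We have $\|A_t\|\leq\la(a)$ if and only if $t\kappa(a)\leq1$. If $t\geq t_c$, then $\|A_t\|=\la(a_*)$, where $t\kappa(a_*)=1$. If $t<t_c$, then $\|A_t\|=2\sqrt p$ and $A_t$ is transient.
\end{Lemma}
\begin{proof}
Let $a<a_0$ and $R:=(\la(a)-A)^{-1}$. The inequality $t\chi_S\leq\la(a)-A$ is equivalent to $t\|R^{1/2}\chi_SR^{1/2}\|\leq1$, and this norm is $\kappa(a)$. The case $a=a_0$ follows by passing to the limit, and the values of $\|A_t\|$ follow at once. For $t<t_c$, the Green function at $2\sqrt p$ restricted to $S$ is the convergent series $\sum_{n\geq0}t^nK_{a_0}^{n+1}$.
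\end{proof}

For an oriented edge $e=(e_-,e_+)$, the {\it branch} $\bg_e$ is the component containing $e_+$ after $e$ is removed. We write $e\to e'$ if $e'_-=e_+$ and $e'_+\neq e_-$. For a function $u$ on oriented edges, let
$$
\Phi_\la u(e):=\Big(\la-t\chi_S(e_+)-\sum_{e\to e'}u(e')\Big)^{-1}\,,
$$
with the value $+\infty$ if the bracket is not positive. On a set of edges closed under $\to$, a finite positive $u$ is a {\it supersolution} if $\Phi_\la u\leq u$, that is
\begin{equation}\label{super}
\frac1{u(e)}+t\chi_S(e_+)+\sum_{e\to e'}u(e')\leq\la\,.
\end{equation}
Let $G_\la:=\sum_n\la^{-n-1}A_t^n$. Let $m_\la(e)$ be the diagonal element at $e_+$ of the same series for the restriction of $A_t$ to $\bg_e$. By decomposing paths, $m_\la$ is the increasing limit of $\Phi_\la^k0$. Hence it is a fixed point of $\Phi_\la$ which lies below every supersolution. In addition,
\begin{equation}\label{diag}
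G_\la(x,x)=\Big(\la-t\chi_S(x)-\sum_{e_-=x}m_\la(e)\Big)^{-1}
\end{equation}
with the same convention. In particular $m_\la\leq\la$ for $\la\geq\|A_t\|$. If $\bg_e$ misses $S$, then $m_{\la(a)}(e)=a$. If $\bg_e\cap S$ is finite, then $m_{\la(a)}(e)$ is a finite continued fraction in $a$ and $t$.

\begin{Lemma}\label{up}
If there is a supersolution on the edges pointing away from a fixed end, then $\|A_t\|\leq\la$.
\end{Lemma}
\begin{proof}
Each vertex is the endpoint $e_+$ of exactly one such edge. For a real finitely supported $f$, sum the inequalities
$2f(e_-)f(e_+)\leq u(e)f(e_-)^2+f(e_+)^2/u(e)$. By \eqref{super} we get $\langle A_tf,f\rangle\leq\la\|f\|^2$.
\end{proof}

\section{the norm of the adjacency operator for an arbitrary base}

The secular equation involves the $\ell^2$ norm of $T_a$ on $S$. We replace it by a pointwise condition on $T_{a^2}$. Below, squares of functions are pointwise.

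\begin{Lemma}\label{quad}
Let $a\leq a_0$. If a finite function $Z\geq0$ satisfies
\begin{equation}\label{Z}
Z\geq T_{a^2}\big(at\chi_S+Z^2\big)\,,
\end{equation}
then $t\kappa(a)\leq1$.
\end{Lemma}
\begin{proof}
Put $z(e):=\sum_{y\in\bg_e}a^{2d(e_+,y)}(at\chi_S+Z^2)(y)$. Then $z(e)\leq Z(e_+)$, and
$$
z(e)=at\chi_S(e_+)+Z(e_+)^2+a^2\sum_{e\to e'}z(e')\,.
$$
Take $u:=a(1+z)$. As $(1+z)^{-1}\leq1-z+z^2$, the left side of \eqref{super} is at most
$$
a^{-1}\big(1-z(e)+Z(e_+)^2\big)+t\chi_S(e_+)+pa+a\sum_{e\to e'}z(e')=\la(a)\,.
$$
Now apply Lemmas \ref{up} and \ref{sec}.
\end{proof}

Define
$$
U:=T_{a^2}\chi_S\,,\qquad\Theta(a):=\sup_x\frac{T_{a^2}(U^2)(x)}{U(x)}\,,
$$
with $\Theta(a):=+\infty$ if $U$ is infinite.

\begin{Thm}\label{test}
For every base $S$, every $Q\geq3$ and every $0<a\leq a_0$,
$$
\tfrac17\,a\,\Theta(a)\leq\kappa(a)\leq4a\,\Theta(a)\,.
$$
\end{Thm}
\begin{proof}
If $4at\Theta(a)\leq1$, then $Z:=2atU$ satisfies \eqref{Z}. This gives the upper bound.

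For the lower bound, suppose first that $S$ is finite. Fix $x$ as a root and put $|y|:=d(x,y)$. Write $w\succeq y$ if $y$ lies on the segment $[x,w]$, and define
$$
N(y):=\sum_{w\in S,\,w\succeq y}a^{2d(y,w)}\,,\qquad\|g\|_*^2:=\sum_ya^{2|y|}g(y)^2\,.
$$
Summing a geometric series along the common part of $[x,w]$ and $[x,w']$, we get
$$
a^{d(w,w')}\geq(1-a^2)\,a^{|w|+|w'|}\sum_{y:\ w,w'\succeq y}a^{-2|y|}\,.
$$
For $f(w):=a^{|w|}\chi_S(w)$ we have $\|f\|^2=U(x)$, and therefore
$$
a\|N\|_*^2\leq\langle K_af,f\rangle\leq\kappa(a)U(x)\,.
$$
Next, $U(x)=N(x)$, and $U(y)\leq N(y)+a^2U(y')$ if $y'$ is the parent of $y\neq x$. Each vertex has at most $Q$ children, so
$\|U\|_*\leq\|N\|_*+a^3\sqrt Q\,\|U\|_*$. Here $\|U\|_*$ is finite because $U(y)=O(a^{2|y|})$, and $a^3\sqrt Q\leq\sqrt{3/8}$. As $(1-\sqrt{3/8})^{-2}<7$, we obtain
$$
T_{a^2}(U^2)(x)=\|U\|_*^2\leq7a^{-1}\kappa(a)U(x)\,.
$$
In particular $U(x)\leq7\kappa(a)/a$. The result for infinite $S$ follows by applying these inequalities to its finite subsets and using monotone convergence.
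\end{proof}

Since $\la(1/p)=Q$, we have $\mathcal G=cT_{1/p}$ with $c:=p/(p^2-1)$. Thus the case $a=a_0$ is \eqref{intro}.

\begin{Cor}\label{LE}
We have $t_c>0$ if and only if, for some $\eps>0$, the inequality $-\Delta u\geq u^2+\eps\chi_S$ has a nonnegative solution. The solution can be chosen invariant under all the automorphisms of $\bg$ preserving $S$.
\end{Cor}
\begin{proof}
A solution satisfies $u\geq\mathcal G(u^2+\eps\chi_S)$. So $Z:=cu$ fulfills \eqref{Z} with $a=a_0$ and $a_0t=c^2\eps$. Conversely, if $t_c>0$, then $Z:=2a_0tU$ fulfills \eqref{Z} for small $t$. The function $u:=c^{-1}T_{1/p}(a_0t\chi_S+Z^2)\leq Z/c$ is then an invariant solution.
\end{proof}

The same criterion applies when we add edges rather than loops. Let $W$ be a symmetric matrix with entries in $\bn$, row sums at most $C$, and $W(x,y)=0$ for $d(x,y)>r$. Let $S$ index its nonzero rows. Then $W\leq C\chi_S$ as quadratic forms. Conversely, suppose that $\|A+tW\|=2\sqrt p$, and let $h$ be a Perron Frobenius eigenvector of $A+tW$. Since $Ah\leq2\sqrt p\,h$, we get $Wh\geq(2\sqrt p)^{-r}\chi_Sh$, whence $t(2\sqrt p)^{-r}\leq t_c$. So the critical coupling of $W$ lies between $t_c/C$ and $(2\sqrt p)^rt_c$.

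\section{the perturbed trees along an arbitrary subtree}

Let $S$ be an infinite subtree, and orient $\bg$ toward an end of $S$. Every vertex $y$ has a parent $y'$ and $p$ children, and $S$ is closed under taking parents. Let $\beta_n$ be the largest number of $n$-th generation descendants that a vertex has in $S$. Then $1\leq\beta_{n+k}\leq\beta_n\beta_k$, so
$$
b:=\lim_n\beta_n^{1/n}=\inf_{n\geq1}\beta_n^{1/n}\in[1,p]\,.
$$
The largest sphere of radius $n$ in $S$ has between $\beta_n$ and $\sum_{j\leq n}\beta_j$ points. Hence the {\it growth rate} $b$ does not depend on the chosen end.

Put $(Cf)(y):=f(y')$. Then $A=C+C^*$ and $C^*C=p$, so that $\la(a)-A=a^{-1}(1-aC^*)(1-aC)$. For $a<a_0$ this gives
\begin{equation}\label{fact}
\kappa(a)=a\Big\|\sum_{k\geq0}a^k\chi_SC^k\Big\|^2\,.
\end{equation}
Define $\tau_b:=(\sqrt p-\sqrt b)^2/\sqrt p$. Put $\Lambda_b(t):=2\sqrt p$ for $t\leq\tau_b$, and
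$$
\Lambda_b(t):=\alpha+\frac p\alpha\,,\qquad
\alpha:=\frac14\Big(\sqrt t+\sqrt{t+4\sqrt b}\,\Big)^2\,,\qquad t>\tau_b\,.
$$
Here $a=1/\alpha$ solves $ta=(1-a\sqrt b)^2$.

\begin{Thm}\label{sub}
For every infinite subtree $S$ and $0<a\leq a_0$,
\begin{equation}\label{two}
\frac a{(1-a\sqrt b)^2}\leq\kappa(a)\leq a\Big(\sum_{k\geq0}a^k\sqrt{\beta_k}\Big)^2\,.
\end{equation}
If $q$ is the maximal degree of $S$, then
$$
\tau_{q-1}\leq t_c\leq\tau_b\,,\qquad\Lambda_b(t)\leq\|A_t\|\leq\Lambda_{q-1}(t)\,.
$$
In addition, $t_c=0$ if and only if $S$ contains balls of $\bg$ of arbitrarily large radius.
\end{Thm}
\begin{proof}
By monotone convergence we may assume $a<a_0$ in \eqref{two}. The upper bound follows from \eqref{fact} and $\|\chi_SC^k\|^2=\beta_k$.

For the lower bound, choose $y_0$ with $\beta_n$ descendants in $S$ in the $n$-th generation. Let $y_0,\dots,y_n$ be the path to one of them, chosen uniformly at random. Let $\phi(y)$ be the probability that this path visits $y$. The function $f:=\sqrt\phi$ is supported in $S$, and $\|f\|^2=n+1$. For $k\leq n$,
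$$
\langle C^kf,f\rangle=\mathbb E\sum_{j=k}^n\sqrt{\phi(y_{j-k})/\phi(y_j)}\,.
$$
The entropies $H_j:=-\mathbb E\log\phi(y_j)$ satisfy $H_i\leq i\log p$ and $H_{n-i}\geq\log\beta_n-i\log p$. Therefore
$$
\sum_{j=k}^n(H_j-H_{j-k})=\sum_{i<k}(H_{n-i}-H_i)\geq k\log\beta_n-k^2\log p\,.
$$
Jensen's inequality now yields
$$
\langle C^kf,f\rangle\geq(n-k+1)\exp\frac{k\log\beta_n-k^2\log p}{2(n-k+1)}\,.
$$
Thus $\liminf_n\langle C^kf,f\rangle/\|f\|^2\geq b^{k/2}$ for each $k$. By Fatou's Lemma, the norm in \eqref{fact} is at least $\sum_k(a\sqrt b)^k$. This proves \eqref{two}.

The bounds on $t_c$ and $\|A_t\|$ follow from Lemma \ref{sec} and $\beta_k\leq(q-1)^k$. Finally, \eqref{two} shows that $t_c=0$ if and only if $b=p$. This means that $\beta_n=p^n$ for every $n$, which is equivalent to the presence of arbitrarily large balls.
\end{proof}

All the bounds are equalities when $b=q-1$, in particular for $\bn$ and $\bg^q$. For $t=1$ we recover the norms and thresholds of \cite{F}.\footnote{Hidden spectrum requires the strict inequality $\tau_{q-1}<1$. If $\tau_{q-1}=1$, as for $(Q,q)=(17,5)$, the norm is not raised, although $Q=Q(q)$ in the notation of \cite{F}.}

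\section{the perturbed trees along a subgroup}

Realize $\bg$ as the Cayley graph of a free product $F$ of copies of $\bz$ and $\bz_2$, acting on the left. Let $S=\Gamma$ be a subgroup of $F$. The function $U=T_{a^2}\chi_\Gamma$ descends to a function $u$ on the Schreier graph $\Gamma\backslash\bg$. Put
$$
I(a):=\sum_{x\in\Gamma\backslash\bg}u(x)^2\,.
$$

\begin{Prop}\label{bubble}
For every subgroup, $\kappa(a)\geq aI(a)/7$. If $\Gamma$ is normal, then also $\kappa(a)\leq4aI(a)$.
\end{Prop}
\begin{proof}
Again we may assume $a<a_0$. On invariant functions, $T_{a^2}$ acts as a symmetric matrix $\bar T$ on the Schreier graph. Its row sums are all equal to $\sigma:=\sum_ya^{2d(1,y)}<\infty$, and $u=\bar T\delta$, where $\delta$ is the indicator of the trivial coset. Summing the inequality $\bar T(u^2)\leq\Theta(a)u$ over the Schreier graph gives $\sigma I(a)\leq\sigma\Theta(a)$. Theorem \ref{test} proves the first claim.

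If $\Gamma$ is normal, every column of $\bar T$ is a translate of $u$. Hence $\|\bar Tg\|_2\leq\|u\|_2\|g\|_1$. Suppose that $4atI(a)\leq1$, and define $Z_0:=0$, $Z_{i+1}:=\bar T(at\delta+Z_i^2)$. This sequence increases, and
$$
\|Z_{i+1}\|_2\leq\|u\|_2\big(at+\|Z_i\|_2^2\big)\,.
$$
By induction, $\|Z_i\|_2\leq2at\|u\|_2$. The limit is finite and lifts to a solution of \eqref{Z}, so $t\kappa(a)\leq1$.
\end{proof}

Let $\pi_n$ be the return probabilities of the simple random walk on the Schreier graph. We use the following consequence of the theorems of Gromov and Varopoulos, see \cite{HS} and \cite{W}, Chapter III. A finitely generated group either has volume growth $\asymp n^D$ for an integer $D\geq0$, and then $\pi_{2n}\asymp n^{-D/2}$, or else $\pi_n$ decays faster than every power of $n$. In both cases $\pi_{2n+1}\leq\pi_{2n}$.

\begin{Thm}\label{four}
Let $S=\Gamma$ be a normal subgroup of $F$. Then
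$$
\frac1{t_c}\asymp\frac1{\sqrt p}\sum_{n\geq0}(n+1)\pi_n
$$
with absolute constants. In particular, $t_c=0$ if and only if $F/\Gamma$ has polynomial growth of degree $D\leq4$. In that case, as $t\downarrow0$,
\begin{align*}
\|A_t\|-2\sqrt p&\asymp t^{4/(4-D)}&&\text{if }D\leq3\,,\\
-\log\big(\|A_t\|-2\sqrt p\big)&\asymp1/t&&\text{if }D=4\,,
\end{align*}
with constants depending on $F$ and $\Gamma$.
\end{Thm}
\begin{proof}
We have $I(a)=\langle\bar T^2\delta,\delta\rangle$. By \eqref{res} with $a^2$ in place of $a$,
$$
I(a)=\Big(\frac{1-a^4}{1+pa^4}\Big)^2\sum_{n\geq0}(n+1)r^n\pi_n\,,\qquad r:=\frac Q{\la(a^2)}\,.
$$
At $a=a_0$ we have $r=1$, and the prefactor equals $(1-1/p)^2$. The first two assertions follow from Proposition \ref{bubble} and the estimates for $\pi_n$.

Put $\eps:=a_0-a$. For small $\eps$,
$$
1-r=\frac{(1-a^2)(1-pa^2)}{1+pa^4}\asymp\eps\,,\qquad
\la(a)-2\sqrt p=\frac{(1-a\sqrt p)^2}a\asymp\eps^2\,.
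$$
Thus $\kappa(a)\asymp\eps^{D/2-2}$ for $D\leq3$, and $\kappa(a)\asymp\log(1/\eps)$ for $D=4$. It remains to solve $t\kappa(a)=1$.
\end{proof}

For example, the commutator subgroup of the free group of rank $n\geq2$ produces hidden spectrum at every coupling exactly when $n\leq4$.

One implication extends to all subgroups. Gu, Hao, Huang and Sun \cite{GHHS} prove that $-\Delta u\geq u^2$ has no positive solution on an infinite connected locally finite weighted graph whose ball volumes $V(n)$ satisfy $\sum_nn^3/V(n)=\infty$. By Corollary \ref{LE}, $t_c=0$ for every subgroup whose Schreier graph satisfies this condition.

\section{the recurrence/transience character}

We call $S$ {\it homogeneous} if the group of automorphisms of $\bg$ preserving $S$ has finitely many orbits on $S$. Regular subtrees, subgroups of $F$ and horocycles are homogeneous.

Recall that an automorphism either fixes a vertex or the midpoint of an edge, or is {\it hyperbolic}, that is it translates along a line, its axis. A group with no hyperbolic element either has finite orbits, or fixes an end and each horocycle centered there \cite{T}.

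\begin{Thm}\label{rec}
Let $S$ be homogeneous. Then $\partial S$ has $0$, $1$, $2$ or infinitely many points. The operator $A_t$ is transient for $t<t_c$. For $t\geq t_c$ the following holds.
\begin{itemize}
\item[(i)] If $\partial S$ has $0$ or $2$ points, $A_t$ is recurrent.
\item[(ii)] If $\partial S$ is infinite, $A_t$ is transient.
\item[(iii)] If $\partial S$ is a single end, and $x_0,x_1,\dots$ is a ray to it, then $A_t$ is recurrent if and only if
$$
\sum_n\Big(\sum_{y\in S}a_*^{d(x_n,y)}\Big)^{-2}=\infty\,.
$$
\end{itemize}
\end{Thm}
\begin{proof}
By Lemma \ref{sec} we may assume $t\geq t_c$. Let $\Gamma$ be the symmetry group of $S$.

Suppose first that $\Gamma$ contains hyperbolic elements $\gamma_1,\gamma_2$ with different axes. Then $\partial S$ is infinite. If $A_t$ were recurrent, its Perron Frobenius eigenvector $h$ would be unique, and so $h\circ\gamma_i=c_ih$. If $c_i\neq1$, the conductances $h(x)h(y)$ grow geometrically along half of the axis of $\gamma_i$, which forces transience. Hence $h$ is invariant under $\Gamma_0:=\langle\gamma_1,\gamma_2\rangle$. For any vertex $x$, the $\Gamma_0$-translates of $[x,\gamma_1x]\cup[x,\gamma_2x]$ form a subtree which has finitely many orbits and contains both axes. It therefore contains a tree of minimal degree at least $3$ with boundedly subdivided edges. On it the conductances are bounded below. So the network is transient, a contradiction.

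Three situations remain.
\begin{itemize}
\item[(a)] $S$ is finite.
\item[(b)] $\Gamma$ has hyperbolic elements, all with the same axis. This axis is invariant, $S$ lies within a bounded distance of it, and $|\partial S|=2$.
\item[(c)] $S$ is infinite and lies in finitely many horocycles centered at one end. This end is the only point of $\partial S$.
\end{itemize}
In each case there are finite sets $F_n\subset S$ such that, for every $r$, the proportion of points of $F_n$ within distance $r$ of $S\setminus F_n$ tends to zero. In (a) take $S$ itself, in (b) its intersections with concentric balls, and in (c) the descendants of $x_n$ in $S$.

Let $a=a_*$. On invariant functions, $K_a$ acts as a finite matrix $\bar K$ with entries in $(0,\infty]$. Truncate the kernel of $K_a$ at a large distance $r$, and let $w_r$ be the Perron vector of the resulting matrix. Testing $K_a$ on $w_r\chi_{F_n}$ shows that the Perron eigenvalue of this matrix is at most $\kappa(a)$. Letting $r\to\infty$, we see that $\bar K$ is finite, with Perron eigenvalue at most $\kappa(a)$. The Schur test gives the opposite inequality. So there is an invariant $w>0$ on $S$ with $tK_aw=w$. By \eqref{res},
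$$
h:=\frac{ta}{1-a^2}\,T_aw\asymp T_a\chi_S
$$
is an invariant Perron Frobenius eigenvector of $A_t$.

On a branch which misses $S$, the function $h$ is multiplied by $a$ at each step. Since $pa^2\leq1$, in any branch with finitely many points of $S$ the successive levels have bounded total conductance. Such a branch is recurrent, so no net flow of finite energy enters it. It follows that the network is transient if and only if $\sum_n(h(x_n)h(x_{n+1}))^{-1}<\infty$ along a ray to some point of $\partial S$. In (a) there is no such ray. In (b), $h$ is periodic along the axis and the series diverges. In (c) we obtain the stated criterion, since $h(x_{n+1})\asymp h(x_n)$.
\end{proof}

In particular, a subgroup gives a recurrent operator if and only if it is finite or virtually $\bz$, and $t\geq t_c$. The ray $\bn$ is not homogeneous, but it is covered for all $Q$ and $t$ by the following observation.

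\begin{Prop}
If an automorphism $\gamma$ maps $S$ onto a proper subset of itself, then $A_t$ is transient.
\end{Prop}
\begin{proof}
The operator $H:=A+t\chi_{\gamma S}$ has the same norm and character as $A_t$. A Perron Frobenius eigenvector $h$ of $A_t$ satisfies $Hh\leq\|H\|h$, with strict inequality on $S\setminus\gamma S$. This is impossible if $H$ is recurrent.
\end{proof}

We end the section with two examples in which the character is not determined by the base.

Let $S$ be a horocycle. Then $\kappa(a)=a/(1-pa^2)$, so $t_c=0$ and $\|A_t\|=\sqrt{t^2+4p}$. The inner sum in (iii) is $\asymp(pa_*)^n$. Hence $A_t$ is recurrent if and only if $a_*\leq1/p$, that is $t\geq Q-2$.

For a connected example, let $Q\geq3+k$, and let $S$ be $\bg^3$ with $k$ leaves attached at a vertex $o$. For $t\geq\tau_2$ take $\la=\Lambda_2(t)=\la(a)$ and $s:=a\sqrt2$, so that $ta=(1-s)^2$. The branch equations give $m_\la=1/\sqrt2$ on the three edges of $\bg^3$ leaving $o$, and $m_\la=1/(\sqrt2(2-s))$ on the edges to the leaves. The bracket in \eqref{diag} at $o$ equals
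$$
\frac1{\sqrt2}\Big(1-\frac{k(1-s)^2}{2-s}\Big)\,.
$$
If it is positive, then $\|A_t\|=\la$ and $A_t$ is transient. Otherwise $A_t$ is recurrent. Indeed, either $\|A_t\|=\la$ and the Green function is infinite, or $\|A_t\|>\la$ is an eigenvalue created by a finite rank perturbation. The same computation for the adjacency of $S$ itself at $2\sqrt2$ gives the above expression with $s=0$.

Thus, for $k=2$ the base is recurrent, while $A_t$ is transient for all $t\geq\tau_2$, and by monotonicity for all $t$. For $k=3$ and $Q=6$, the operator passes from transient to recurrent at $s=(5-\sqrt{13})/6$, inside the range of the hidden spectrum.

\section{the Perron Frobenius eigenvector}

Throughout this section $t>t_c$. We write $a=a_*<a_0$, $\la_*=\|A_t\|$, $m=m_{\la_*}$ and $G=G_{\la_*}$. Fix a root $o$ and, as in \cite{F}, keep only the loops in $S_n:=\{x\in S: d(o,x)\leq n\}$. The norms $\la_n:=\|A+t\chi_{S_n}\|$ increase to $\la_*$. For large $n$, $\la_n=\la(a_n)>2\sqrt p$ is an eigenvalue, with a positive eigenvector $v_n\in\ell^2$ normalized by $v_n(o)=1$. For adjacent vertices we have $v_n(y)\leq\la_*v_n(x)$. So the sequence has pointwise limit points, and all of them are Perron Frobenius eigenvectors of $A_t$. We have to show that there is only one.

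Suppressing the dependence on $n$, put $M_0:=a_n$ on all edges and $M_{k+1}:=\Phi_{\la_n}M_k$. The sequence $M_k$ increases with $k$, since $M_1\geq M_0$. From $v_n=t(\la_n-A)^{-1}\chi_{S_n}v_n$ and the eigenvalue equation, we get
\begin{equation}\label{ratio}
v_n(e_+)/v_n(e_-)=M_{n-j}(e)
\end{equation}
whenever $e$ points away from $o$ and $d(o,e_-)=j\leq n$. If $\bg_e\cap S$ is finite, then for large $k$ the value $M_k(e)$ is the continued fraction for $m(e)$ evaluated at $\la_n$. In this case $M_{n-j}(e)\to m(e)$ as $n\to\infty$.

The main case is the following one.
\begin{itemize}
\item[(H)] $S$ is a finite union of orbits of a subgroup $\Gamma$ of $F$, and at least three of the branches at $o$ contain infinitely many points of $S$.
\end{itemize}
Assume (H). Then $A_t$ is transient by Theorem \ref{rec}. Let $Y$ be the union of the lines with both ends in $\partial S$. Call an edge {\it lateral} if it is not in $Y$ and points away from $Y$. The branch of a lateral edge contains finitely many points of $S$, and it contains none except for finitely many orbits of such edges.

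Let $E$ be the set of $\Gamma$-orbits of oriented edges of $Y$. It is infinite if $\Gamma$ is not finitely generated. For $e\in E$ and a function $g$ on $E$, put
$$
Jg(e):=\sum_{e\to e'\subset Y}g(e')\,,\qquad
w(e):=t\chi_S(e_+)+\sum_{e\to e'\ \mathrm{lateral}}m(e')\,.
$$
As $\Gamma$ acts freely, the row and column sums of $J$ are at most $p$. We have
\begin{equation}\label{fix}
1/m+w+Jm=\la_*\quad\text{on }E\,.
\end{equation}

The matrix $J$ is irreducible. Indeed, $\Gamma$ is a nonelementary discrete group with limit set $\partial S$. So the pairs of fixed ends of its hyperbolic elements are dense in $\partial S\times\partial S$ (\cite{G}, Section 8.2). Given $e,e'$ in $Y$, choose $\gamma$ whose attracting end is in $\bg_e$ and whose repelling end is not in $\bg_{e'}$. For large $i$ we have $\gamma^i\bg_{e'}\subsetneq\bg_e$, so a chain $e\to\dots\to\gamma^ie'$ exists in $Y$.

\begin{Lemma}\label{l2}
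Under {\rm(H)}, $m-a\in\ell^2(E)$.
\end{Lemma}
\begin{proof}
Let $x=e_-$. Decompose the closed paths at $e_+$ in $\bg_e$ according to the first loop which they use. This gives
$$
m(e)-a=t\sum_{y\in S\cap\bg_e}a^{d(x,y)}\frac{G(y,x)}{G(x,x)}
\leq t\sum_{y\in S}a^{d(x,y)}\frac{G(y,x)}{G(x,x)}=:tZ(x)\,.
$$
Decomposing paths at their first visit to $x$ gives $G(y,x)G(x,y')\leq G(x,x)G(y,y')$. Also $G(x,x)\geq1/\la_*$. Since $\Gamma$ acts freely, we may sum over the orbits of triples $(x,y,y')$ in either order, and obtain
$$
\sum_{x\in\Gamma\backslash\bg}Z(x)^2\leq\la_*\sum_{y\in\Gamma\backslash S}\ \sum_{y'\in S}(T_a^2)(y,y')\,G(y',y)\,.
$$
The functional $\mathrm{tr}\,X:=\sum_{y\in\Gamma\backslash S}X(y,y)$ is a positive trace on the bounded operators on $\ell^2(S)$ which commute with $\Gamma$. The operator $T_a$ is bounded because $a<a_0$. For $\la>\la_*$ we thus have
$$
\mathrm{tr}\,\big(\chi_ST_a^2\chi_SG_\la\chi_S\big)\leq\|T_a\|^2\,\mathrm{tr}\,(\chi_SG_\la\chi_S)\,.
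$$
Let $\la\downarrow\la_*$. The right side stays bounded by transience, so $Z\in\ell^2(\Gamma\backslash\bg)$.
\end{proof}

As $pa^2<1$, we can now fix $\theta<1$ and a finite set $E_0\subset E$ with the following properties. For $e\notin E_0$ we have $pm(e)^2\leq\theta$, the vertex $e_+$ is not in $S$, and the lateral branches at $e_+$ miss $S$.

Let $v$ be a limit point of $v_n$. Passing to a further subsequence, we may assume that
$$
m_j(e):=\lim_nM_{n-j}(e)\in[a,\infty]
$$
exists for all $j\geq0$ and $e\in E$. These numbers decrease with $j$, and by \eqref{ratio} they give the ratios of $v$. Wherever $m_j$ is finite,
\begin{equation}\label{back}
1/m_j+w+Jm_{j+1}=\la_*\,.
\end{equation}

\begin{Lemma}\label{unif}
Under {\rm(H)}, $m_j\downarrow m$ uniformly on $E$.
\end{Lemma}
\begin{proof}
By irreducibility, each orbit in $E$ contains an edge pointing away from $o$. By \eqref{ratio}, $m_j(e)$ is then finite for large $j$. So $m_\infty:=\lim_jm_j$ is a finite solution of \eqref{fix}, and $m_\infty\geq m$ by minimality.

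Suppose that $m_\infty\neq m$. Then $m_\infty>m$ everywhere, by irreducibility. By strict convexity, $u:=(m_\infty+m)/2$ satisfies $1/u+w+Ju<\la_*$ at every point of $E$. Replace $t$ by a slightly larger $t'$, and recompute the lateral continued fractions at $\la_*$. This changes $w$ by small amounts, and only on $E_0$. Thus $u$, completed by the new lateral values, is a supersolution for $t'$. Lemma \ref{up}, applied with an end of $Y$, gives $\|A_{t'}\|\leq\la(a)$. This contradicts $t'\kappa(a)>1$. Hence $m_\infty=m$.

Let $\eta>0$ be so small that $\theta+\eta\sqrt p<1$. Choose $j$ with $m_j<m+\eta$ on $E_0$. For large $n$ in the subsequence we have $a_n\leq a+\eta$, and $M_k\leq m+\eta$ on $E_0$ for all $k\leq n-j$. We claim that the latter bound holds on all of $E$. It is true for $k=0$. If it is true for $k$, then for $e\notin E_0$,
$$
\la_n-\sum_{e\to e'}M_k(e')\geq\frac1{m(e)}-p\eta-(\la_*-\la_n)\geq\frac1{m(e)+\eta}\,.
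$$
The last inequality holds for large $n$, uniformly in $e$, since $pm(e)(m(e)+\eta)\leq\theta+\eta\sqrt p<1$. This proves the claim, and so $m_j\leq m+\eta$ on $E$.
\end{proof}

We can now state the result of this section.

\begin{Thm}\label{pf}
Let $t>t_c$. The vectors $v_n$ converge pointwise to a Perron Frobenius eigenvector $v$ of $A_t$ in each of the following cases:
\begin{itemize}
\item[(i)] $A_t$ is recurrent;
\item[(ii)] $\partial S$ is a single end;
\item[(iii)] {\rm(H)} holds.
\end{itemize}
The limit satisfies $v(e_+)=a_*v(e_-)$ whenever $\bg_e$ misses $S$. In particular, $v_n$ converges for every subgroup if the root is suitably chosen, and for every normal subgroup with any root.
\end{Thm}
\begin{proof}
Case (i) follows from uniqueness. In case (ii), consider the ray from $o$ to the end. On each edge which points away from $o$ and is not on this ray, every limit point has the ratio $m(e)$. The eigenvalue equation then determines its values along the ray, one after the other.

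Assume (H). Let $v,v'$ be two limit points, with the corresponding sequences $m_j,m_j'$. Their ratios agree on lateral edges. Put
$$
\delta_j:=m_j-m_j'\,,\qquad L_j:=m_jm_j'J\,,\qquad L:=m^2J\,.
$$
By \eqref{back}, $\delta_j=L_j\delta_{j+1}$ wherever $m_j$ and $m_j'$ are finite. For $e\in E$, let $\sigma_j(e)$ be the sum of $v(x)v'(x)$ over the edges $(x,y)$ in the orbit $e$ which point away from $o$ and have $d(o,x)=j$. This is a finitely supported row vector, and $\sigma_{j+1}=\sigma_jL_j$. The eigenvalue equation at $o$ gives $\sigma_0(\delta_0)=0$. Hence
\begin{equation}\label{wr}
\sigma_j(\delta_j)=0\,,\qquad j\geq0\,.
\end{equation}

By Lemma \ref{unif}, $\delta_j$ is uniformly bounded for large $j$. Also $L_j\geq L$ entrywise, and $L_j\to L$ in the operator norm on $\ell^\infty(E)$. For some $\theta'<1$ and all large $j$, the row sums of $L_j$ outside $E_0$ are at most $\theta'$. As $J$ has finitely many nonzero entries in each column, this gives $\limsup_{e\to\infty}|\delta_j(e)|\leq\theta'\limsup_{e\to\infty}|\delta_{j+1}(e)|$. Therefore $\delta_j\in c_0(E)$.

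On $c_0(E)$, the operator $L$ is positive and irreducible. It is the sum of a finite rank operator and one of norm at most $\theta$. If its spectral radius $r$ exceeds $\theta$, then $r$ is a pole of the resolvent, and the Perron Frobenius theory applies (\cite{Sch}, Chapter V). In particular, $L\psi=r\psi$ for some positive $\psi\in c_0(E)$. If $r>1$, then for small $\eps>0$ we have $m\leq r(m-\eps\psi)$. This says that $m-\eps\psi$ is a supersolution, against the minimality of $m$. So $r\leq1$. If $r<1$, the bounded solution $\delta_j$ of $\delta_j=L_j\delta_{j+1}$ vanishes for large $j$.

Suppose that $r=1$, and let $\nu$ be the period of $J$. Since $o$ has at least three neighbours in $Y$, any two edges of $Y$ leaving $o$ have a common predecessor. So they all lie in one cyclic class $E'$, which supports every $s_i:=\sigma_{i\nu}$. Let $g_i$ be the restriction of $\delta_{i\nu}$ to $E'$. On $c_0(E')$, the operator $L^\nu$ is irreducible and aperiodic. Hence
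$$
L^\nu=\Pi+N\,,\qquad\Pi N=N\Pi=0\,,
$$
where $\Pi$ is a rank one projection onto a positive vector $\psi$, and $\|N\|\leq\rho<1$ in a suitable equivalent norm. We have $s_{i+1}=s_i\mathcal L_i$ and $g_i=\mathcal L_ig_{i+1}$, where $\mathcal L_i\geq L^\nu$ and $\mathcal L_i\to L^\nu$ in norm.

The numbers $s_i(\psi)$ are positive and eventually nondecreasing. So the ratios $\xi_i:=\|s_i(1-\Pi)\|/s_i(\psi)$ satisfy $\xi_{i+1}\leq(\rho+o(1))\xi_i+o(1)$, and are bounded. By \eqref{wr}, $s_i(\Pi g_i)=-s_i((1-\Pi)g_i)$. It follows that $\|g_i\|\leq C\|(1-\Pi)g_i\|$, with $C$ independent of $i$. Consequently,
$$
\|(1-\Pi)g_i\|\leq(\rho+o(1))\,\|(1-\Pi)g_{i+1}\|\,.
$$
As the $g_i$ are bounded, they vanish for large $i$.

In both cases, the ratios of $v$ and $v'$ agree on all the outward edges at some arbitrarily large distances from $o$. By \eqref{back} they agree at all smaller distances, so $v=v'$.

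The formula for $v$ on branches missing $S$ comes from \eqref{ratio}. For a subgroup, either $|\partial S|\leq2$, and (i) or (ii) applies by Theorem \ref{rec}, or (H) holds at any branching vertex of $Y$. For a nontrivial normal subgroup, $\partial S$ is a nonempty closed $F$-invariant set of ends, so $Y=\bg$.
\end{proof}

The convergence theorems of \cite{F} for $\bz$, $\bn$ and $\bg^q$, $q>2$, are instances of (i), (ii) and (iii) respectively.

Finally, we show that the condition on the root cannot be removed. Let $F$ be the free product of $Q$ copies of $\bz_2$, with generators $s_i$, and let
$$
S=\Gamma:=\langle s_1s_2s_1,\ s_2s_3s_2,\ s_3s_1s_3\rangle\,,\qquad o:=s_1\,.
$$
The Cayley graph of $\Gamma$ is $\bg^3$, and on $\Gamma$ the distance $d$ is three times the word distance. For $n\equiv1\pmod 3$, the set $S_n$ is a ball of $\bg^3$ centered at $1$. For $n\equiv2\pmod3$, it is a ball centered at the midpoint of the edge from $1$ to $s_1s_2s_1$. In each case $v_n$, restricted to $S$, has the symmetries of that ball.

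If $v_n$ converged, its limit would be invariant under both stabilizers, and hence constant on $S$. Fatou's Lemma applied to $v_n=tK_{a_n}\chi_{S_n}v_n$ on $S$ would then give
$$
\sum_{y\in\Gamma}K_a(1,y)\leq1/t=\|K_a\|\,.
$$
This contradicts Kesten's theorem \cite{K}, as $\Gamma$ is not amenable. So for this base and this root, $v_n$ fails to converge for every $t>t_c$.

\end{document}
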